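\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.6em}{0.6em}\par\medskip}

\begin{document}

\title{A short construction of steady vortices near Couette flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the 2D Euler equation in a periodic channel. Lin and Zeng proved that
every (vorticity) $H^{s}$ neighborhood of Couette flow with $s<\frac32$
contains non-parallel steady flows of any prescribed minimal period. We give a
short proof which uses neither bifurcation theory nor spectral analysis. The
flows are obtained by maximizing one explicit functional over a ball of
$H_{0}^{1}$. They are non-parallel because $H^{1}$ embeds in $L^{\infty}$ in
one dimension but not in two, and their period is minimal because horizontal
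stretching lowers the Dirichlet integral. We also shorten the proof of the
complementary result, that for $s>\frac32$ all nearby travelling waves are
shear flows.
\end{abstract}

\section{Introduction}

Fix $T>0$ and let $\Omega=(\mathbf{R}/T\mathbf{Z})\times(-1,1)$. An ideal fluid
in $\Omega$, with velocity $(u,v)$ and pressure $P$, obeys the Euler equation
\begin{equation}
\begin{cases}
u_{t}+uu_{x}+vu_{y}=-P_{x},\\
v_{t}+uv_{x}+vv_{y}=-P_{y},\\
u_{x}+v_{y}=0,
\end{cases}
\qquad v=0\ \text{ on }\{y=\pm1\}. \label{Euler}
\end{equation}
The vorticity $\omega=u_{y}-v_{x}$ is transported by the flow. The Couette flow
$(y,0)$ is a steady solution with $\omega=1$, and it has been known since Orr
(\cite{orr}) that the vertical velocity of its linearized perturbations decays
in time. For the nonlinear equation, this inviscid damping was proved for small
Gevrey perturbations by Bedrossian and Masmoudi (\cite{BM}) in the absence of
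walls, and by Ionescu and Jia (\cite{IJ}) in the channel when the vorticity
perturbation is supported away from the walls. Some regularity is necessary,
since a steady flow with $v\not\equiv0$ is not damped, and Lin and Zeng found
such flows arbitrarily close to Couette flow in low Sobolev norms. Our purpose
is to give a simple proof of their result, \cite[Theorem 1]{LZ}.

\begin{theorem}
\label{thm-existence}Let $T>0$, $0\leq s<\frac32$ and $\varepsilon>0$. Then
(\ref{Euler}) has a steady solution $(u,v)\in C^{\infty}(\overline{\Omega})$
whose minimal period in $x$ is $T$, and for which $v\not\equiv0$ and
\[
\Vert\omega-1\Vert_{H^{s}(\Omega)}<\varepsilon.
\]
\end{theorem}

The proof in \cite{LZ} has three parts. Couette flow is first replaced by a
two-parameter family of shears, whose Rayleigh operators are analyzed in a
singular limit involving a delta potential. Cat's eyes are then produced from
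each shear by the Crandall--Rabinowitz theorem. Since the period is not fixed
along the bifurcating branches, a continuity argument across the family of
branches is finally used to reach the value $T$. Perturbative methods also give
travelling waves with speed of order one (Castro and Lear, \cite{CL}) and
spatially quasi-periodic flows (Franzoi, Masmoudi and Montalto, \cite{FMM}).

Variational constructions of vortices in a uniform shear go back at least to
Burton and Emamizadeh (\cite{BE}), who obtained $L^{p}$ vorticities. The work
closest to ours is that of Guo, Luo and Qin (\cite{GLQ}), who proved an
analogue of Theorem \ref{thm-existence} in the infinite channel
$\mathbf{R}\times[-1,1]$, in all $W^{s,p}$ with $s<1+\frac1p$. They maximize a
penalized energy over a class of vorticities, and then estimate the Lagrange
multiplier and the support of the maximizer on logarithmic scales, using the
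Green's function. Our flows have the same general form as theirs: the vorticity
perturbation is a smooth cut-off function of the stream function, it lives in a
thin layer, and its derivatives are estimated by the chain rule.

We use instead the variational principle that Fraenkel and Berger (\cite{FB})
introduced for vortex rings and Norbury (\cite{norbury}) applied to planar
vortex pairs. In it the Dirichlet integral of the stream function is
prescribed, and the strength of the vortex is a Lagrange multiplier. We maximize
\[
\int_{\Omega}F\Big(w-\frac{y^{2}}{\gamma^{2}}\Big)
\qquad\text{over }w\in H_{0}^{1}(\Omega)\text{ with }
\int_{\Omega}|\nabla w|^{2}\leq2T,
\]
where $\gamma$ is small and $F(t)$ vanishes exactly for $t\leq1$. The point of
this normalization is that admissible functions of $y$ alone never exceed $1$,
so the functional vanishes on all shears. A single test function, independent
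of $\gamma$, then shows both that the maximizer is not a shear and that the
vorticity perturbation is $O(\gamma)$. The maximum principle confines this
perturbation to a layer of width $O(\gamma)$, which leads to an $H^{s}$ norm
$O(\gamma^{\frac32-s})$. The period $T$ is built into the problem. Its
minimality follows by stretching, a device familiar from the work of Clarke and
Ekeland (\cite{CE}) on Hamiltonian systems.

The exponent $\frac32$ cannot be raised, by \cite[Theorem 2]{LZ}:

\begin{theorem}
\label{thm-rigidity}Let $T>0$ and $s>\frac32$. There is $\varepsilon_{0}>0$
such that, for every $c\in\mathbf{R}$, each solution of (\ref{Euler}) of the
form $(u,v)(x-ct,y)$ with $\Vert\omega-1\Vert_{H^{s}(\Omega)}<\varepsilon_{0}$
has $v\equiv0$, and hence is a shear flow.
\end{theorem}

We include a proof, so that both sides of the threshold are covered. Here the
idea is that of \cite{LZ}, used also in \cite{GLQ}: one divides the vorticity
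equation by $u-c$ and applies a Hardy type inequality. We only shorten the
argument, by applying that inequality to the product $v\omega_{y}$, which
merges the four cases of \cite{LZ} into one. The further results of \cite{LZ}
on the linearized equation (instability or stability of nearby shears, and
decay rates) are not considered here.

Section 2 contains the proof of Theorem \ref{thm-existence}, and Section 3 that
of Theorem \ref{thm-rigidity}. Besides the weak maximum principle and the usual
embedding and interpolation theorems for Sobolev spaces, we use only the
$L^{p}$ and Schauder theory of the Dirichlet Laplacian
(\cite[Chapters 6 and 9]{GT}; note that $\Omega$ is conformal to an annulus).
Namely, for $\phi\in H_{0}^{1}(\Omega)$, $1<p<\infty$, $0<\alpha<1$ and
$k=0,1,\dots$,
\begin{equation}
\Vert\phi\Vert_{W^{2,p}}\leq C\Vert\Delta\phi\Vert_{L^{p}},\qquad
\Vert\phi\Vert_{C^{k+2,\alpha}}\leq C\Vert\Delta\phi\Vert_{C^{k,\alpha}},
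\label{elliptic}
\end{equation}
where each left side is finite whenever the right side is. Taking $p>2$ gives
$\Vert\nabla\phi\Vert_{L^{\infty}}\leq C\Vert\Delta\phi\Vert_{L^{\infty}}$.
Constants $C$ may depend on $T$ and on the exponents of the spaces involved,
but never on $\gamma$.

\section{Existence of steady vortices in $H^{s}$ $\left(s<\frac32\right)$}

Let
\[
f(t)=
\begin{cases}
e^{-1/(t-1)}, & t>1,\\
0, & t\leq1,
\end{cases}
\qquad F(t)=\int_{1}^{t}f(\tau)\,d\tau.
\]
The function $f$ is smooth and nondecreasing, $0\leq f\leq1$, and
$f^{\prime},f^{\prime\prime}$ are bounded. The function $F$ is Lipschitz,
vanishes on $(-\infty,1]$, increases strictly on $[1,\infty)$, and satisfies
$0\leq F(t)\leq tf(t)$. For $0<\gamma<1$, define
\[
J(w)=\int_{\Omega}F\Big(w-\frac{y^{2}}{\gamma^{2}}\Big)\,dxdy,\qquad
B=\Big\{w\in H_{0}^{1}(\Omega)\ \Big|\ \int_{\Omega}|\nabla w|^{2}\leq2T\Big\}.
\]
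The first lemma separates the maximum of $J$ from the shears.

\begin{lemma}
\label{lemma-gap}(i) If $w\in B$ is independent of $x$, then $J(w)=0$.

(ii) There are $c_{0}>0$ and $\gamma_{0}\in(0,1)$, depending only on $T$, such
that $\sup_{B}J\geq c_{0}\gamma$ for $0<\gamma\leq\gamma_{0}$.
\end{lemma}

\begin{proof}
(i) We have $w(\pm1)=0$ and $\int_{-1}^{1}|w^{\prime}|^{2}\leq2$, so
$2|w(y)|\leq\int_{-1}^{1}|w^{\prime}|\leq2$. Thus $w\leq1$ and $J(w)=0$.

(ii) Let $R=\frac14\min\{1,T\}$ and $\eta=\frac{T}{3\pi}$. On the period cell
$|x|\leq\frac T2$, put
\[
w_{\ast}=\min\Big\{3,\ \eta\log_{+}\frac{R}{r}\Big\},\qquad
r=\sqrt{x^{2}+y^{2}}.
\]
Then $\int_{\Omega}|\nabla w_{\ast}|^{2}=2\pi\eta^{2}\cdot\frac{3}{\eta}=2T$,
so $w_{\ast}\in B$. Also $w_{\ast}=3$ for $r\leq2\gamma_{0}:=Re^{-3/\eta}$. If
$\gamma\leq\gamma_{0}$, then $w_{\ast}-y^{2}/\gamma^{2}\geq2$ on the rectangle
$|x|\leq\gamma_{0}$, $|y|\leq\gamma$. Hence
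$J(w_{\ast})\geq4\gamma_{0}F(2)\,\gamma$.
\end{proof}

From now on $0<\gamma\leq\gamma_{0}$.

\begin{lemma}
\label{lemma-maximizer}The functional $J$ attains its maximum over $B$ at some
$w\in C^{\infty}(\overline{\Omega})$. With $h=w-y^{2}/\gamma^{2}$, we have
\begin{equation}
-\Delta w=\lambda f(h)\qquad\text{for a constant }
0<\lambda\leq\frac{C}{\gamma}. \label{eqn-w}
\end{equation}
Moreover, $w_{x}\not\equiv0$ and the minimal period of $w$ in $x$ is $T$.
\end{lemma}

\begin{proof}
Step 1: Existence. The set $B$ is compact in $L^{2}(\Omega)$ and $J$ is
continuous on $L^{2}(\Omega)$. So a maximizer $w$ exists, and
$J(w)\geq c_{0}\gamma>0$ by Lemma \ref{lemma-gap}(ii). In particular the set
$\{h>1\}$, outside of which $F(h)=0$, has positive measure. Since $w>0$ on this
set, $J(tw)>J(w)$ for all $t>1$. Therefore
\begin{equation}
\text{every maximizer satisfies }\int_{\Omega}|\nabla w|^{2}=2T.
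\label{saturation}
\end{equation}

Step 2: The equation. As $f$ is Lipschitz, $J$ is $C^{1}$ on
$H_{0}^{1}(\Omega)$. The Lagrange multiplier rule on the sphere
(\ref{saturation}) gives $f(h)=-\mu\Delta w$ weakly, for some
$\mu\in\mathbf{R}$. Testing with $w$, we get
\[
2T\mu=\int_{\Omega}wf(h)\geq\int_{\Omega}hf(h)\geq\int_{\Omega}F(h)
\geq c_{0}\gamma.
\]
This is (\ref{eqn-w}) with $\lambda=1/\mu$. Since $f$ is bounded and smooth,
repeated use of (\ref{elliptic}) shows that
$w\in C^{\infty}(\overline{\Omega})$.

Step 3: The period. Since $J(w)>0$, Lemma \ref{lemma-gap}(i) gives
$w_{x}\not\equiv0$. So the minimal period of $w$ is $T/n$ for some integer
$n\geq1$. The function $\tilde{w}(x,y)=w(x/n,y)$ is then $T$-periodic, and
\[
J(\tilde{w})=J(w),\qquad
\int_{\Omega}|\nabla\tilde{w}|^{2}
=\int_{\Omega}\Big(\frac{w_{x}^{2}}{n^{2}}+w_{y}^{2}\Big).
\]
If $n\geq2$, then $\tilde{w}$ is a maximizer which violates
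(\ref{saturation}). Hence $n=1$.
\end{proof}

It remains to estimate the right side of (\ref{eqn-w}).

\begin{lemma}
\label{lemma-estimate}The function $\rho=f(h)$ satisfies
$\Vert\rho\Vert_{H^{s}(\Omega)}\leq C\gamma^{\frac12-s}$ for $0\leq s\leq2$.
\end{lemma}

\begin{proof}
Let $M=\max w>0$ and $d=\gamma\sqrt{M}$. For $|y|\geq d$ we have $h\leq0$ and
so $\rho=0$. Thus $-\Delta w\leq\lambda\mathbf{1}_{\{|y|<d\}}$, and the maximum
principle gives $w\leq b(y)$, where
\[
-b^{\prime\prime}=\lambda\mathbf{1}_{\{|y|<d\}}\ \text{ in }(-1,1),\qquad
b(\pm1)=0.
\]
By symmetry $b^{\prime}(0)=0$, so $|b^{\prime}|\leq\lambda d$ and
$b\leq\lambda d$. It follows that $M\leq\lambda\gamma\sqrt{M}$. Hence
$\sqrt{M}\leq\lambda\gamma\leq C$, that is, $d\leq C\gamma$.

By (\ref{elliptic}) and (\ref{eqn-w}), $|\nabla w|\leq C\lambda\leq C/\gamma$.
Consequently, in the layer $|y|\leq d$,
\[
|\nabla h|\leq|\nabla w|+\frac{2d}{\gamma^{2}}\leq\frac{C}{\gamma},\qquad
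|\Delta h|\leq\lambda+\frac{2}{\gamma^{2}}\leq\frac{C}{\gamma^{2}},
\]
and therefore
\begin{equation}
|\rho|\leq1,\qquad
|\Delta\rho|=\left|f^{\prime}(h)\Delta h+f^{\prime\prime}(h)|\nabla h|^{2}\right|
\leq\frac{C}{\gamma^{2}}. \label{pointwise}
\end{equation}
The layer has area at most $C\gamma$, and $\rho$ vanishes outside it. Also
$\rho=0$ on the walls, where $h<0$. So
\[
\Vert\rho\Vert_{L^{2}}\leq C\gamma^{\frac12},\qquad
\Vert\rho\Vert_{H^{2}}\leq C\Vert\Delta\rho\Vert_{L^{2}}\leq C\gamma^{-\frac32},
\]
and we conclude by the interpolation inequality
$\Vert\rho\Vert_{H^{s}}\leq
C\Vert\rho\Vert_{L^{2}}^{1-s/2}\Vert\rho\Vert_{H^{2}}^{s/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-existence}]
With $w$ as in Lemma \ref{lemma-maximizer}, set
\[
\psi=-\frac{\gamma^{2}}{2}h=\frac{y^{2}}{2}-\frac{\gamma^{2}}{2}w,\qquad
(u,v)=(\psi_{y},-\psi_{x})
=\Big(y-\frac{\gamma^{2}}{2}w_{y},\ \frac{\gamma^{2}}{2}w_{x}\Big).
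\]
This field is smooth and divergence free, and $v=0$ on the walls. By
(\ref{eqn-w}),
\[
\omega=\Delta\psi=g(\psi),\qquad\text{where }\
g(t)=1+\frac{\lambda\gamma^{2}}{2}f\Big(-\frac{2t}{\gamma^{2}}\Big).
\]
Hence $(u,v)$ is a steady solution of (\ref{Euler}), with pressure
$P=G(\psi)-\frac12|\nabla\psi|^{2}$, where $G^{\prime}=g$. Since
$w_{x}\not\equiv0$, we have $v\not\equiv0$. Since $w$ is recovered from $u$ by
integration in $y$ from the wall, $(u,v)$ and $w$ have the same periods in $x$,
and the minimal one is $T$. Finally, by Lemma \ref{lemma-estimate} and
$\lambda\leq C/\gamma$,
\[
\Vert\omega-1\Vert_{H^{s}}=\frac{\lambda\gamma^{2}}{2}\Vert\rho\Vert_{H^{s}}
\leq C\gamma^{\frac32-s},
\]
which is less than $\varepsilon$ for small $\gamma$, because $s<\frac32$.
\end{proof}

\begin{remark}
The flows contain vortices with closed streamlines. Indeed,
$\int_{\Omega}w_{y}^{2}<2T$, so $\int_{-1}^{1}w_{y}(x_{0},y)^{2}dy<2$ for some
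$x_{0}$, and $w(x_{0},\cdot)<1$ as in Lemma \ref{lemma-gap}(i). The nonempty
set $\{\omega\neq1\}=\{h>1\}$ thus has compact closure in the rectangle
$(x_{0},x_{0}+T)\times(-1,1)$, and the regular level sets of $\psi$ in it
consist of closed contractible curves.
\end{remark}

\begin{remark}
Taking $L^{p}$ norms in (\ref{pointwise}) in place of $L^{2}$ norms, we find
for the same flows
\[
\Vert\omega-1\Vert_{W^{s,p}(\Omega)}\leq C\gamma^{1+\frac1p-s},\qquad
1<p<\infty,\quad0\leq s\leq2.
\]
So Theorem \ref{thm-existence} holds in $W^{s,p}$ for these $p$ and
$s<1+\frac1p$, the threshold found in \cite{GLQ} for the infinite channel.
\end{remark}

\section{Rigidity of travelling waves in $H^{s}$ $\left(s>\frac32\right)$}

We need one lemma, a variant of the Hardy type inequality in \cite{LZ}.

\begin{lemma}
\label{lemma-division}Let $0<\alpha<1$ and $p=\frac{2}{2-\alpha}$. Let
$U\in C^{1}[-1,1]$ with $U^{\prime}\geq\frac12$, and let $a\in C[-1,1]$. If the
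product $Ua$ belongs to $C^{0,\alpha}[-1,1]$ and vanishes at $y=\pm1$, then
\[
\Vert a\Vert_{L^{p}(-1,1)}\leq C(\alpha)\Vert Ua\Vert_{C^{0,\alpha}[-1,1]}.
\]
\end{lemma}

\begin{proof}
Let $y_{0}$ minimize $|U|$ on $[-1,1]$. Either $U(y_{0})=0$, or $U$ has
constant sign and $y_{0}=\pm1$. In both cases $(Ua)(y_{0})=0$ and
$|U(y)|\geq\frac12|y-y_{0}|$. Thus
\[
|a(y)|\leq2\Vert Ua\Vert_{C^{0,\alpha}}|y-y_{0}|^{\alpha-1},
\]
and the claim follows since $p(1-\alpha)<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rigidity}]
Lowering $s$ if necessary, we may assume that $s=\frac32+\alpha$ with
$0<\alpha<\frac12$. Let $p=\frac{2}{2-\alpha}\in(1,2)$. The constants below do
not depend on $c$ or on the solution.

The stream function is constant on each wall. So, up to an affine function of
$y$, it equals $\frac12y^{2}+\phi$ with $\phi\in H_{0}^{1}(\Omega)$ and
$\Delta\phi=\omega-1$. By (\ref{elliptic}) and the embedding
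$H^{s}(\Omega)\subset C^{0,\frac12}(\overline{\Omega})$, we have
$u,v\in C^{1}(\overline{\Omega})$ and
$|u_{y}-1|=|\phi_{yy}|\leq C\varepsilon_{0}$. Hence $u_{y}\geq\frac12$ when
$\varepsilon_{0}$ is small. Next, the embeddings
$H^{\frac12+\alpha}(\Omega)\subset L_{x}^{2}H_{y}^{\frac12+\alpha}\subset
L_{x}^{2}C_{y}^{0,\alpha}$ give
\begin{equation}
\int_{0}^{T}\Vert\nabla\omega(x,\cdot)\Vert_{C^{0,\alpha}[-1,1]}^{2}\,dx
\leq C\varepsilon_{0}^{2}. \label{slices}
\end{equation}

The vorticity equation and incompressibility yield
\[
(u-c)\,\omega_{x}=-v\,\omega_{y},\qquad-\Delta v=\omega_{x}.
\]
Since $v=0$ on the walls, for almost every $x$ Lemma \ref{lemma-division}
applies to $U=u(x,\cdot)-c$ and $a=\omega_{x}(x,\cdot)$, and shows that
\[
\Vert\omega_{x}(x,\cdot)\Vert_{L^{p}(-1,1)}\leq
C\Vert v\Vert_{C^{0,\alpha}(\overline{\Omega})}
\Vert\omega_{y}(x,\cdot)\Vert_{C^{0,\alpha}[-1,1]}.
\]
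We take the $L^{p}$ norm in $x$, using (\ref{slices}) and $p<2$. Because
$2-\frac2p=\alpha$, the space $W^{2,p}(\Omega)$ embeds in
$C^{0,\alpha}(\overline{\Omega})$, and so (\ref{elliptic}) gives
\[
\Vert v\Vert_{C^{0,\alpha}}\leq C\Vert\Delta v\Vert_{L^{p}}
=C\Vert\omega_{x}\Vert_{L^{p}}\leq C\varepsilon_{0}\Vert v\Vert_{C^{0,\alpha}}.
\]
Once $C\varepsilon_{0}<1$, this forces $v\equiv0$, and then $u_{x}=-v_{y}=0$.
\end{proof}

\end{document}
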